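\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\operatorname{Aff}^+}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Xt}{\widetilde{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the classification of affine automorphisms of dilation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang showed that an affine automorphism of a dilation surface has finite order, is pseudo-Anosov, or has a power that is a Dehn multitwist, and that its derivative restricts which of these can occur. We give a short proof of this theorem. The elliptic and parabolic cases follow from quasiconformal distortion, and the hyperbolic case follows from one inequality for fixed point indices. The proof uses neither cylinder decompositions nor geodesic representatives of curves.
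\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{dilation surface} $(X,\rho,q)$ is a closed surface glued from Euclidean polygons by maps $z\mapsto rz+c$ with $r$ real and nonzero. Equivalently, it is a Riemann surface $X$ with a quadratic differential $q$ twisted by a holonomy $\rho:\pi_1(X)\to\R_+$. Lengths on such a surface are defined only up to scale, but lines and slopes make sense. There is therefore a group $\Aff(X,\rho,q)$ of \emph{affine automorphisms}, and each of its elements $\varphi$ has a derivative $D\varphi\in\mathrm{PSL}(2,\R)$.

\medskip
\noindent\textbf{The Classification Problem.} Which mapping classes contain affine automorphisms? When $\rho$ is trivial, a hyperbolic derivative forces $\varphi$ to be pseudo-Anosov. Wang \cite{W} found that this fails for dilation surfaces, where Dehn multitwists can have hyperbolic derivative. One might then expect affine automorphisms that are pseudo-Anosov on only part of the surface. Her classification theorem rules these out.

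\begin{thm}[Wang \cite{W}]
\label{thm:main}
Let $\varphi\in\Aff(X,\rho,q)$.
\begin{enumerate}
\item If $D\varphi$ is elliptic, then $\varphi$ has finite order.
\item If $D\varphi$ is parabolic, then a power of $\varphi$ is a Dehn multitwist.
\item If $D\varphi$ is hyperbolic, then $\varphi$ is pseudo-Anosov or a power of $\varphi$ is a Dehn multitwist.
\end{enumerate}
\end{thm}

The conclusions concern the mapping class of $\varphi$, and the identity counts as a multitwist. We allow every genus, and we allow $q$ to have simple poles. As for untwisted differentials, the poles are treated as marked points.

The purpose of this paper is to give a simpler proof. Parts (1) and (2) take a few lines each. For (3), suppose that $\varphi$ is pseudo-Anosov on a proper subsurface, and consider the fixed point class of a power of $\varphi$ that corresponds to a boundary curve of this subsurface. Each prong on that curve lowers the index by one, so the index of the class is less than the Euler characteristic of its stabilizer. For an affine map, however, such a class consists of points of index $1$ and an attracting or repelling graph, and the opposite inequality is easy to see.

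\medskip
\noindent\textbf{Related references.} The only earlier proof that we know is that of \cite{W}. It uses results of Duryev, Fougeron and Ghazouani \cite{DFG} on the discreteness of saddle connections and of Veech groups. It decomposes the surface into cylinders, once in the parabolic case and once in the hyperbolic case, and it straightens a reducing curve to a geodesic. The last step is delicate, because no geodesic crosses a dilation cylinder of angle at least $\pi$ (see \cite[\S2]{DFG}). Our proof needs none of these steps. In exchange, it does not produce the cylinders, for which we refer to \cite{W} and to Tahar's work on quasi-Hopf surfaces \cite{T}.

Our tools are classical. The argument for (1) is the usual one for translation surfaces, and (2) is an application of Wolpert's lemma. Comparing the index of a fixed point class with its stabilizer is an idea of Nielsen, developed by Jiang, Wang and Zhang \cite{JWZ}. We use the computation of these invariants for Thurston normal forms, due to Jiang and Guo \cite{JG}. Lemma \ref{lem:two} adapts the familiar fact that a lift of a pseudo-Anosov map has at most one fixed point (see \cite{BK}), using standard properties of trajectories \cite{S}. What we add is Proposition \ref{prop:index} and its application to (3).

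\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:background} sets up notation and states the results that we quote, none of which involves dilation surfaces. Section \ref{sec:proof} proves the theorem, and Section \ref{sec:questions} lists two questions.

\section{Background}
\label{sec:background}

\subsection{Dilation surfaces and affine automorphisms}

We use the definitions of \cite{W}. The surface $X$ is closed, connected and oriented. Away from finitely many \textbf{cone points}, it has charts $z=x+iy$ whose transition maps are $z\mapsto rz+c$ with $r\in\R\setminus\{0\}$. Each point has a neighborhood modeled on a Euclidean cone of angle $k\pi$ for an integer $k\ge1$. Regular points have $k=2$, and \textbf{poles} have $k=1$. The Gauss--Bonnet formula reads $\sum(2-k)=2\chi(X)$.

An \textbf{affine automorphism} $\varphi$ is an orientation-preserving homeomorphism that permutes the cone points and is real affine in the charts. Composing all charts with a matrix in $\mathrm{SL}(2,\R)$ gives a dilation surface with the same cone angles and the same affine automorphisms. We may therefore conjugate $D\varphi$ as we please.

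Let $P$ be the set of poles. (Any finite $\varphi$-invariant set containing the poles would do as well.) A sphere has at least four poles, so $\chi(X\setminus P)<0$ unless $X$ is a torus and $P$ is empty. We call this exception the \textbf{unmarked torus}.

\subsection{The mapping class group}

Let $f\in\Mod(X,P)$, with $\chi(X\setminus P)<0$. By the Nielsen--Thurston classification \cite[Chapter 13]{FM}, there is a possibly empty system of disjoint, essential, pairwise non-isotopic curves such that a power of $f$ preserves each curve and each complementary piece, and is isotopic on each piece to the identity or to a pseudo-Anosov map. Exactly one of the following holds:
\begin{itemize}
\item there is no pseudo-Anosov piece, and a power of $f$ is a \textbf{Dehn multitwist}, that is, a product of powers of twists about disjoint curves;
\item the system is empty and $f$ is \textbf{pseudo-Anosov};
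\item the system is nonempty and there is a pseudo-Anosov piece, in which case we call $f$ \textbf{mixed}.
\end{itemize}
On the unmarked torus only the first two cases occur, with Anosov classes counted as pseudo-Anosov.

Give $X\setminus P$ its complete conformal metric of constant curvature, and let $\ell(c)$ be the geodesic length of a curve $c$. If $f$ has a pseudo-Anosov piece, then $\ell(f^n(c))$ grows exponentially for a curve $c$ in that piece \cite[Chapter 14]{FM}. On the other hand, \textbf{Wolpert's lemma} says that $\ell(g(c))\le K\ell(c)$ for every $K$-quasiconformal homeomorphism $g$ of $X\setminus P$ \cite[Lemma 12.5]{FM}. Both statements also hold on the unmarked torus, where $\ell^2$ is proportional to extremal length.

\subsection{Fixed point classes}
\label{subsec:nielsen}

Let $X$ have genus at least $2$, with no marked points. Let $f$ be an orientation-preserving homeomorphism of $X$, and let $F$ be a lift of $f$ to the universal cover $\Xt$. The image of $\Fix(F)$ in $X$ is a \textbf{fixed point class} of $f$. It is compact and open in $\Fix(f)$, so it has a fixed point index, which we denote by $\ind(F)$. The \textbf{stabilizer} $\Gamma_F$ is the group of deck transformations that commute with $F$.

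The map $F$ descends to the surface $Y_F=\Xt/\Gamma_F$. The class lifts homeomorphically to $\Fix(F)/\Gamma_F\subset Y_F$, and its index can be computed there. Neither $\ind(F)$ nor $\Gamma_F$ changes if we deform $F$ by the lift of an isotopy of $f$, or if we replace $F$ by $F^{-1}$. See \cite{J} for an introduction to this theory.

Every mapping class has a representative in the \emph{standard form} of \cite{JG}, which is a Thurston normal form with a normalized twist in an annulus around each reducing curve. We need one case of the description of its fixed point classes.

\begin{thm}[Jiang--Guo {\cite[Lemmas 3.4 and 3.6]{JG}}; see also \cite{JWZ}]
\label{thm:JG}
Let $g$ be in standard form, and let $C$ be a boundary circle of a pseudo-Anosov piece. Suppose that $g$ preserves $C$ and each prong of the invariant foliations on $C$. Then $C$ lies in a fixed point class $B$, which is either $C$ itself or a connected essential subsurface. The stabilizer of this class is $\pi_1(B)$, and its index is
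\[
\chi(B)-\sum_{C'}p_{C'}.
\]
Here $C'$ runs over the boundary circles of pseudo-Anosov pieces that lie in $B$, and $p_{C'}\ge1$ is the number of prongs on $C'$.
\end{thm}

The hypothesis holds for a suitable power of any mixed class. The cover of $X$ corresponding to $\pi_1(B)$ is homotopy equivalent to $B$. By isotopy invariance, then, if $f$ is mixed, some power of $f$ has a lift $F$ such that $\Gamma_F$ is nontrivial and finitely generated and
\begin{equation}
\label{eq:mixed}
\ind(F)<\chi(Y_F).
\end{equation}

\section{The classification of affine automorphisms}
\label{sec:proof}

\subsection{Elliptic and parabolic derivatives}

These two cases depend only on how much $\varphi$ distorts the conformal structure.

\begin{prop}
\label{prop:easy}
If $D\varphi$ is elliptic, then $\varphi$ has finite order in $\Mod(X,P)$. If $D\varphi$ is parabolic, then a power of $\varphi$ is a Dehn multitwist.
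\end{prop}

\begin{proof}
In the elliptic case we may assume that $D\varphi$ is a rotation, so that $\varphi$ is a conformal automorphism of $X\setminus P$. When $\chi(X\setminus P)<0$, the group of such automorphisms is finite, and $\varphi$ even has finite order as a map. On the unmarked torus, a power of $\varphi$ is a translation of the underlying complex torus and so is isotopic to the identity.

In the parabolic case, $\varphi^n$ is quasiconformal with dilatation $\|D\varphi^n\|^2=O(n^2)$. By Wolpert's lemma, $\ell(\varphi^n(c))=O(n^2)$ for every curve $c$. Hence $\varphi$ has no pseudo-Anosov piece.
\end{proof}

\subsection{Fixed points when the derivative is hyperbolic}

In this subsection, $X$ has genus at least $2$ and no poles, and $D\varphi$ is hyperbolic and diagonal. Since $\Xt$ is simply connected, its charts can be rescaled so that all transition maps are $z\mapsto\pm z+c$. Then $|dx|$ and $|dy|$ are well defined on $\Xt$, and a lift $F$ of $\varphi$ has constant derivative
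\[
\pm\diag(a,b),\qquad a,b>0,\quad a\ne b.
\]
The flat metric on $\Xt$ need not be complete, and $ab$ need not be $1$.

A \textbf{geodesic} is a path of straight segments that meet at angles at least $\pi$ on both sides. \emph{In $\Xt$ there are no geodesic loops, and two points are joined by at most one geodesic.} Otherwise some embedded disk would have at most two boundary angles less than $\pi$. Since all cone angles are at least $2\pi$, the Gauss--Bonnet formula requires at least three.

Around a point of angle $k\pi$, the \textbf{square} $\{|x|,|y|\le t\}$ is, for small $t$, a disk with $2k$ sides that are alternately horizontal and vertical. Any two of its points are joined by a geodesic inside it. Call a horizontal or vertical leaf \textbf{regular} if it runs into no cone point; all but countably many leaves are regular. By uniqueness of geodesics, a regular leaf meets each square in at most one segment. It is therefore a properly embedded line, and it cuts $\Xt$ into two components.

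\begin{lem}
\label{lem:two}
If $F$ fixes two distinct points, then $a=1$ or $b=1$.
\end{lem}

\begin{proof}
Let $p$ and $p'$ be the two points. Choose a square $Q$ around $p$ that misses $p'$ and whose sides extend to regular leaves $L_1,\dots,L_{2k}$, in cyclic order. Let $U_i$ be the component of $\Xt\setminus L_i$ that contains $p$. The leaf $L_i$ crosses each of $L_{i-1}$ and $L_{i+1}$ only once, at a corner of $Q$, so $L_i\cap\overline U_{i-1}\cap\overline U_{i+1}$ is a side of $Q$. The frontier of $U=\bigcap U_i$ thus lies in $Q$. The connected set $\Xt\setminus Q$ is not contained in $U$, so it is disjoint from $U$. Hence $p'\notin U_i$ for some $i$, and every path from $p$ to $p'$ meets $L_i$.

Suppose that $L_i$ is horizontal, and let $J$ be the vertical segment in $Q$ from $p$ to $L_i$. A regular horizontal leaf through an interior point of $J$ crosses $J$ once and misses $L_i$, so it separates $p$ from $L_i$. Every path from $p$ to $p'$ crosses all of these leaves, whose transverse measure is the length of $J$. It follows that
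\[
h=\inf_\sigma\int_\sigma|dy|
\]
is positive and finite, where $\sigma$ runs over the polygonal paths from $p$ to $p'$. The map $F$ permutes these paths and multiplies each integral by $b$. So $h=bh$, and $b=1$. If $L_i$ is vertical, the same argument gives $a=1$.
\end{proof}

The lemma lets us describe every fixed point class that has a nontrivial stabilizer.

\begin{prop}
\label{prop:index}
If $\Gamma_F$ is nontrivial and finitely generated, then $\ind(F)\ge\chi(Y_F)$.
\end{prop}

\begin{proof}
Since $\Gamma_F$ is nontrivial, $\chi(Y_F)\le0$, so we may assume that $\Fix(F)$ is nonempty. The group $\Gamma_F$ acts freely on $\Fix(F)$, so Lemma \ref{lem:two} applies. After exchanging the axes and inverting $F$ if necessary, we have $a=1$ and $b<1$.

Near a fixed point $p$, the map $F$ is $(x,y)\mapsto(x,by)$ followed by a rotation of the cone at $p$ through a multiple of $\pi$. If this rotation is nontrivial, then $F$ preserves no ray from $p$. The radial homotopy $sF$, $0\le s\le1$, then has no fixed point other than $p$, so $p$ is an isolated fixed point of index $1$. If the rotation is trivial, then the fixed points near $p$ are exactly the horizontal prongs at $p$. Thus the compact set $\Fix(F)/\Gamma_F\subset Y_F$ consists of finitely many points of index $1$ and a finite, possibly empty, graph $G$ of horizontal segments.

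Let $N\subset Y_F$ be a regular neighborhood of $G$ made of short vertical segments issuing from $G$. The map $F$ contracts each of these segments toward $G$. So it sends $N$ into its interior by a map homotopic to the identity, and the Lefschetz--Hopf theorem shows that $G$ has index $\chi(N)$. Hence $\ind(F)\ge\chi(N)$.

Each boundary circle of $N$ runs parallel to a closed geodesic in $G$. It is not null-homotopic, since $\Xt$ has no geodesic loops. So no component of $Y_F\setminus N$ is a disk, every component has Euler characteristic at most $0$, and $\chi(N)\ge\chi(Y_F)$.
\end{proof}

\subsection{Proof of the classification}

It remains to compare the two inequalities, after removing the poles by a branched cover.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Proposition \ref{prop:easy}. For (3), suppose that $D\varphi$ is hyperbolic. We must show that $\varphi$ is not mixed.

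If $P$ is empty and $\varphi$ is mixed, then $X$ has genus at least $2$, and some power of $\varphi$ has a lift satisfying \eqref{eq:mixed}. That power is affine with hyperbolic derivative, so this contradicts Proposition \ref{prop:index}.

Now let $P$ be nonempty. The free group $\pi_1(X\setminus P)$ is residually finite, so it has a finite quotient in which the loop around each point of $P$ has order at least $3$. This gives a regular cover $X'\to X$, of degree $d$ say, that is branched exactly over $P$ with local degrees at least $3$. The dilation structure pulls back to one without poles. Since $\pi_1(X\setminus P)$ has finitely many subgroups of index $d$, a power of $\varphi$ lifts to an affine automorphism $\varphi'$ of $X'$, again with hyperbolic derivative.

Suppose that $\varphi$ is mixed, and lift its decomposition into pieces to $X'$. Each piece $S\subset X$ has nonempty boundary and satisfies $\chi(S)<|S\cap P|$. By the Riemann--Hurwitz formula, its preimage has Euler characteristic at most
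\[
d\bigl(\chi(S)-\tfrac23|S\cap P|\bigr)<0.
\]
The lifted curves are therefore essential and pairwise non-isotopic in the closed surface $X'$. Pseudo-Anosov pieces lift to pseudo-Anosov pieces, with at least three prongs at each point over $P$. So $\varphi'$ is mixed on a surface with no poles or marked points, which we have just shown to be impossible.
\end{proof}

\section{Further Questions}
\label{sec:questions}

The argument above leaves two points untouched.
\begin{enumerate}
\item Some authors allow nontrivial dilation holonomy around cone points, as in \cite{T}. In that setting $|dx|$ and $|dy|$ are no longer defined on $\Xt$. Can the index argument be adapted to it?
\item Suppose that $\varphi$ lies in a pseudo-Anosov mapping class. Must $\varphi$ be topologically conjugate to the pseudo-Anosov representative of that class?
\end{enumerate}

\end{document}
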